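\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{TMain}{Theorem \ref{T:Main}}
\newtheorem*{TLarge}{Theorem \ref{T:Large}}
\newtheorem*{TGenus}{Theorem \ref{T:Genus}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Classical realizations]{Classical realizations of virtual links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A link in a thickened surface becomes a classical link once the surface is placed in the 3-sphere as a Heegaard surface. Fenn--Kauffman--Manturov asked whether every nontrivial virtual link yields a nontrivial classical link in this way, when the surface is required to have minimal genus. Dye proved this when some component is homologically nontrivial and conjectured the remaining case. We prove her conjecture. In fact, every non-classical virtual link yields infinitely many classical links. For a non-classical knot, we show that every embedding of sufficiently large representativity gives a nontrivial knot, which is prime if the original is locally prime and hyperbolic if the original is hyperbolic. We also show that the classical knots obtained from a virtual knot determine its Seifert genus.
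\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

A virtual link $K$ is represented by a link $L$ in a thickened surface $\Sigma\times I$, and any embedding $\varphi:\Sigma\times I\to S^3$ turns $L$ into a classical link $\varphi(L)$. If $\Sigma$ has superfluous handles, then even the virtual unknot can produce nontrivial knots. It is therefore natural to ask that $\Sigma$ have minimal genus, and also that $\varphi$ be \emph{unknotted}, meaning that the complement of its image consists of two handlebodies. We then call $\varphi(L)$ a \emph{minimal realization} of $K$.\footnote{Precise definitions of the terms in this section appear in \textsection\ref{S:Back}.}

A minimal realization can lose a great deal of information. For example, the usual genus two picture of the Kishino knot shows an unknot in $S^3$ \cite{dye}. In their 2005 problem list, Fenn--Kauffman--Manturov asked whether this loss can always be avoided: does every nontrivial virtual knot have a nontrivial minimal realization \cite{fkm}? Dye treated knots and links which have a component that is nonzero in $H_1(\Sigma;\mathbb Z)$, as well as some further examples, including the Kishino knot. She conjectured that the answer is still yes when every component is nullhomologous \cite{dye}. We prove:

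\begin{TMain}
A classical link has exactly one minimal realization, and a non-classical virtual link has infinitely many. In particular, every nontrivial virtual link has a nontrivial minimal realization.
\end{TMain}

For knots, we can specify embeddings that work. Given a diagram $D\subset\Sigma$ of $L$, the \emph{representativity} $r(\varphi,D)$ is the least number of points in which $D$ meets the boundary of a compressing disk for $\varphi(\Sigma)$. When $D$ is \emph{alternating}, Hayashi, Ozawa, and Howie--Purcell have used conditions of this sort to prove that $\varphi(L)$ is nontrivial, prime, or hyperbolic \cite{hay,oz,hp}. The next theorem places no condition on the crossings of $D$. It applies to every \emph{acylindrical} pair $(\Sigma,L)$ (Definition \ref{D:Acyl}), and so to the minimal representative of every non-classical virtual knot.

\begin{TLarge}
There is a universal constant $a$ with the following property. Let $(\Sigma,L)$ be acylindrical, let $D$ be a diagram of $L$ with $c$ crossings, and let $\varphi$ be an unknotted embedding with $r(\varphi,D)>a^c$. Then:
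\begin{enumerate}[label=(\arabic*)]
\item $\varphi(L)$ is nonsplit and nontrivial;
\item if $(\Sigma,L)$ is locally prime, then $\varphi(L)$ is prime; and
\item if $(\Sigma,L)$ is hyperbolic, then $\varphi(L)$ is hyperbolic.
\end{enumerate}
\end{TLarge}

Such embeddings always exist (Proposition \ref{P:Far}). Local primeness is weaker than primeness of the virtual link \cite{kin}, so part (2) also applies to many virtual connect sums.

The knots in the case that Dye left open are those that bound Seifert surfaces in $\Sigma\times I$. The least genus of such a surface is an upper bound for the Seifert genus of every realization. This bound is attained:

\begin{TGenus}
Let $(\Sigma,L)$ be the minimal representative of a virtual knot $K$. If $L$ is nullhomologous, then the largest Seifert genus of a minimal realization of $K$ equals the least genus of a Seifert surface for $L$ in $\Sigma\times I$. Otherwise, $K$ has minimal realizations of arbitrarily large Seifert genus.
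\end{TGenus}

The main argument is an Euler characteristic count. Suppose that a disk spanning $\varphi(L)$ enters the complementary handlebodies. Its positive Euler characteristic must then come from meridian disks. Each of these has a long boundary, and we show that long boundaries force the part of the surface in $\Sigma\times I$ to have very negative Euler characteristic. Lackenby used the absence of short meridians in this way to study handlebodies attached to simple 3-manifolds \cite{lac}, and part (3) of Theorem \ref{T:Large} is close to his theorem. Our link exteriors need not be simple. In place of hyperbolic geometry we use normal surfaces, following Jaco--Oertel \cite{jo} and the slope-length estimates of Jaco--Sedgwick \cite{js}. This makes essential tori harmless and gives the bound $a^c$. Essential annuli need a separate argument.

In \textsection\ref{S:Thick}, we classify these annuli and prove the length estimate. Section \ref{S:Large} contains the proofs of Theorems \ref{T:Large} and \ref{T:Genus}. In \textsection\ref{S:Virtual}, we prove Theorem \ref{T:Main} and restate it in terms of virtual link diagrams. We close with two questions in \textsection\ref{S:Conclude}.

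\section{Background}\label{S:Back}

\subsection{Notation}

We use the following conventions.
\begin{itemize}
\item Manifolds and maps are piecewise-linear. A \emph{circle} is a simple closed curve.
\item $\Sigma$ is a closed oriented surface, connected unless we say otherwise.
\item $I=[-1,1]$, $\Sigma_\pm=\Sigma\times\{\pm1\}$, and $F=\Sigma_+\cup\Sigma_-$. We identify circles on $\Sigma_\pm$ with their projections to $\Sigma=\Sigma\times\{0\}$.
\item In a pair $(\Sigma,L)$, $L$ is a nonempty link in the interior of $\Sigma\times I$. Its closed regular neighborhood is $\nu L$, and its exterior is $X=(\Sigma\times I)\setminus\operatorname{int}(\nu L)$.
\item A connected, two-sided, properly embedded surface is \emph{essential} if it is a sphere that bounds no ball, a disk whose boundary is essential, or a surface of another type that is incompressible, $\partial$-incompressible, and not $\partial$-parallel.
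\end{itemize}

We will use two standard facts about a connected, two-sided, incompressible surface $Q$. First, suppose $Q\subset\Sigma\times I$. If $\varnothing\neq\partial Q\subset\Sigma_+$, then $Q$ is parallel into $\Sigma_+$. If $Q$ is an annulus from $\Sigma_+$ to $\Sigma_-$, then $Q$ is isotopic to a vertical annulus $\gamma\times I$ \cite[\textsection3]{wal}. Second, if $Q$ lies in an irreducible orientable 3-manifold and is $\partial$-compressible along a torus boundary component, then $Q$ is an annulus parallel into that torus.

\subsection{Minimal representatives}

Virtual links correspond to stable equivalence classes of pairs $(\Sigma,L)$, where $\Sigma$ may be disconnected and $L$ meets each component of $\Sigma\times I$ \cite{cks,kup}. A pair is \textbf{nonstabilized} if every annulus that misses $L$ and is isotopic to a vertical annulus cuts off a ball disjoint from $L$. Any other pair can be destabilized, by cutting along an annulus and capping off. This never increases the total genus.

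\begin{theorem}[Theorem 1 of \cite{kup}]\label{T:Kup}
Every virtual link has a unique nonstabilized representative, up to homeomorphism.
\end{theorem}

Let $(\Sigma_1,L_1),\dots,(\Sigma_m,L_m)$ be the connected components of the nonstabilized representative of $K$. Then $K$ is \emph{nonsplit} if $m=1$, and $K$ is classical if and only if every $\Sigma_i$ is a sphere.

A \textbf{minimal representative} of $K$ is a pair $(\Sigma,L)$ representing $K$ in which $\Sigma$ is connected and has least possible genus. By Theorem \ref{T:Kup}, this genus is $\sum_i g(\Sigma_i)$. One minimal representative is obtained by summing the $\Sigma_i$ along disks that miss diagrams of the $L_i$. When $K$ is nonsplit, its minimal representative is its nonstabilized one.

\begin{convention}\label{Conv}
From here through \textsection\ref{S:Infinite}, $(\Sigma,L)$ is nonstabilized, $\Sigma$ is connected with positive genus, and $D\subset\Sigma$ is a diagram of $L$.
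\end{convention}

Under this convention, $D$ is \emph{cellular}, meaning that it cuts $\Sigma$ into disks. Also, $X$ is irreducible. Indeed, a sphere in $X$ bounds a ball in $\Sigma\times I$. If this ball contained part of $L$, then we could shrink it and surround it with a vertical annulus missing $L$, and this annulus would destabilize the pair. Finally, $\partial X$ is incompressible, because $F$ is incompressible in $\Sigma\times I$, and because an irreducible manifold with a compressible boundary torus is a solid torus.

Following \cite{kin}, we call $(\Sigma,L)$ \textbf{locally prime} if every ball in $\Sigma\times I$ whose boundary meets $L$ transversally in two points intersects $L$ in an unknotted arc. We call $(\Sigma,L)$ \textbf{hyperbolic} if $X$ contains no essential sphere, disk, annulus, or torus. By Thurston's theorem \cite{thu}, this is the condition called tg-hyperbolicity in \cite{tg}.

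\subsection{Unknotted embeddings}

An orientation-preserving embedding $\varphi:\Sigma\times I\to S^3$ is \textbf{unknotted} if $\varphi(\Sigma_+)$ and $\varphi(\Sigma_-)$ bound handlebodies $H_+$ and $H_-$ outside its image. In that case $\varphi(\Sigma)$ is isotopic to the standard surface of its genus \cite{walH}. We identify $\Sigma\times I$ with its image, so that the exterior of the \textbf{realization} $\varphi(L)$ is
\[E=H_-\cup X\cup H_+.\]
A \textbf{minimal realization} of a virtual link is a realization of one of its minimal representatives. We count realizations up to isotopy in $S^3$.

A \textbf{meridian} of $\varphi$ is an essential circle on $\Sigma$ that bounds a disk in $H_+$ or $H_-$. The \textbf{length} $\ell(\gamma)$ of a circle $\gamma\subset\Sigma$ is the least number of points in which a generic circle isotopic to $\gamma$ meets $D$. The length of a closed 1-manifold in $F$ is the sum of the lengths of its components. Thus $r(\varphi,D)$ is the least length of a meridian of $\varphi$.

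The \textbf{distance} between essential circles $\gamma,\gamma'\subset\Sigma$ is the least $m$ for which there are isotopy classes of essential circles $\gamma=\gamma^0,\dots,\gamma^m=\gamma'$ such that consecutive classes have disjoint representatives. On a torus, distinct classes are at infinite distance.

The following proposition uses a familiar argument, which goes back to Kobayashi and Luo; compare \cite[\textsection2]{hem}.

\begin{prop}\label{P:Far}
Given $N,d\geq0$, there is an unknotted embedding $\varphi$ such that every meridian of $\varphi$ is at distance greater than $d$ from every essential circle of length at most $N$. In particular, $r(\varphi,D)>N$.
\end{prop}

\begin{proof}
Take any unknotted embedding $\varphi_0$. Let $\mathcal M$ be its set of meridians, and let $\Lambda$ be the closure of $\mathcal M$ in the space of projective measured laminations on $\Sigma$. Masur showed that the meridians of a handlebody of genus at least two have nowhere dense closure \cite[Theorem 1.2]{mas}, and in genus one $\Lambda$ consists of two points. Hence $\Lambda$ is nowhere dense. The attracting laminations of pseudo-Anosov maps (Anosov maps in genus one) are dense \cite{flp}, so there is such a map $\psi$, preserving orientation, whose attracting lamination $\lambda$ is not in $\Lambda$.

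We claim that, for each essential circle $\gamma$, the distance from $\psi^n(\gamma)$ to $\mathcal M$ exceeds $d$ for all large $n$. If not, then for some fixed $m\leq d$ and infinitely many $n$ there are chains $\psi^n(\gamma)=\gamma_n^0,\dots,\gamma_n^m\in\mathcal M$ in which consecutive circles are disjoint. Pass to a subsequence along which each $\gamma_n^j$ converges projectively, say to $\lambda^j$. Then $\lambda^0=\lambda$, and consecutive $\lambda^j$ have intersection number zero. Since $\lambda$ is filling and uniquely ergodic, every $\lambda^j$ equals $\lambda$. Thus $\lambda=\lambda^m\in\Lambda$, a contradiction.

Because $D$ is cellular, only finitely many isotopy classes of circles have length at most $N$. The meridians of $\varphi_0\circ(\psi^n\times\mathrm{id})$ form the set $\psi^{-n}(\mathcal M)$, so this embedding has the required property when $n$ is large.
\end{proof}

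\section{Essential surfaces in thickened surfaces}\label{S:Thick}

\subsection{Annuli and companions}

\begin{definition}\label{D:Acyl}
A pair $(\Sigma,L)$ as in Convention \ref{Conv} is \textbf{acylindrical} if no essential annulus in $X$ meets $F$.
\end{definition}

Note that $X$ may still contain essential tori, and essential annuli with both boundary circles on $\partial\nu L$.

\begin{definition}
A \textbf{companion} for $(\Sigma,L)$ is a solid torus $V$ in the interior of $\Sigma\times I$ such that:
\begin{itemize}
\item the core of $V$ is isotopic in $\Sigma\times I$ to an essential circle on $\Sigma$;
\item $\partial V\cap L=\varnothing$; and
\item $L\cap V$ is not contained in a ball in $V$.
\end{itemize}
\end{definition}

\begin{prop}\label{P:Dichotomy}
If $(\Sigma,L)$ is not acylindrical, then it has a companion. If $L$ is a knot, then $(\Sigma,L)$ is acylindrical.
\end{prop}

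\begin{proof}
Let $A\subset X$ be an essential annulus with boundary circles $x$ and $x'$, where, without loss of generality, $x\subset\Sigma_+$. Since $A$ is incompressible in $X$, $x$ is essential on $\Sigma_+$. Hence $A$ is also incompressible in $\Sigma\times I$.

If $x'\subset\Sigma_-$, then $A$ is isotopic to $x\times I$. This is impossible, because $(\Sigma,L)$ is nonstabilized.

If $x'\subset\Sigma_+$, then $A$ is parallel into $\Sigma_+$ through a solid torus $V\subset\Sigma\times I$ whose core is isotopic to $x$. Since $A$ is essential in $X$, $L\cap V$ is nonempty. Since $X$ is irreducible, $L\cap V$ lies in no ball in $V$. Pushing $V$ slightly off $\Sigma_+$ gives a companion.

Suppose instead that $x'\subset\partial\nu L_1$ for a component $L_1$ of $L$. Then $x$ is freely homotopic to a power $L_1^{\,p}$. An essential circle on an orientable surface is neither trivial nor a proper power in the fundamental group, so $p=\pm1$. Thus $L_1$ is isotopic to $x'$, and so to $x$. A regular neighborhood of $L_1$ is a companion.

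Finally, suppose that a knot $L$ has a companion $V$. Then $L\subset V$, so $L$ can be isotoped into a thin neighborhood of an essential circle on $\Sigma$. It then misses the vertical annulus over a parallel circle, contrary to Convention \ref{Conv}.
\end{proof}

\subsection{Boundary length}

Recall that every normal surface in a triangulated 3-manifold is a sum of connected \emph{fundamental} surfaces. Euler characteristic is additive under this sum, and so is the number of intersection points with any edge. We need two results from normal surface theory. The first extends a theorem of Jaco--Oertel \cite{jo} to surfaces with boundary.

\begin{fact}[Theorem 4.1.36 and Corollary 4.1.37 of \cite{mat}]\label{F:JO}
Let $P$ be a connected, incompressible, $\partial$-incompressible normal surface in a compact, orientable, irreducible 3-manifold with incompressible boundary. Suppose that $P$ meets the 1-skeleton minimally in its isotopy class, and that $P=G_1+\dots+G_n$ with $n>1$. Then every $G_i$ is incompressible and $\partial$-incompressible, and no $G_i$ is a sphere, a projective plane, or a disk.
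\end{fact}

\begin{fact}[Lemma 6.1 of \cite{hlp}]\label{F:HLP}
In a triangulation with $t$ tetrahedra, each of the $7t$ normal coordinates of a fundamental surface is at most $t\,2^{7t+2}$.
\end{fact}

\begin{prop}\label{P:Length}
There is a universal constant $a>1$ with the following property. Suppose that $(\Sigma,L)$ is acylindrical and that $D$ has $c$ crossings. Then every essential surface $P\subset X$ that meets $F$ satisfies
\[\chi(P)<0\qquad\text{and}\qquad \ell(\partial P\cap F)\leq -a^c\,\chi(P).\]
\end{prop}

\begin{proof}
The cellular diagram $D$ has $c\geq1$ vertices and $2c$ edges, so subdividing gives a triangulation of $\Sigma$ with $O(c)$ triangles. Stacking a bounded number of layers of prisms over it gives a triangulation of $\Sigma\times I$ whose 1-skeleton contains $D\times\{\pm1\}$ and a copy of $L$. Subdivide barycentrically twice and delete the open star of $L$. The result is a triangulation of $X$ with $t=O(c)$ tetrahedra whose 1-skeleton contains $D\times\{\pm1\}$. The implied constants are universal.

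For a normal surface $G$, let $w(G)$ be the number of points of $\partial G\cap(D\times\{\pm1\})$. A normal disk has at most four corners, so Fact \ref{F:HLP} gives
\[w(G)\leq 28\,t^2\,2^{7t+2}\leq a^c\]
for every fundamental surface $G$, where $a$ is a suitable universal constant.

Since $X$ is irreducible with incompressible boundary, $P$ is not a disk, and $P$ can be isotoped to a normal surface that meets the 1-skeleton minimally. Write $P=G_1+\dots+G_n$ with each $G_i$ fundamental. Each $G_i$ is incompressible and $\partial$-incompressible, with $\chi(G_i)\leq0$. This is Fact \ref{F:JO} if $n>1$, and it is immediate if $n=1$.

Suppose that $G_i$ meets $F$. Then $G_i$ is not an annulus, because $(\Sigma,L)$ is acylindrical. Nor is it a M\"obius band. If it were, the circle $\partial G_i$ would be a square in $\pi_1(\Sigma)$ and so would bound a disk in $F$. This would give a projective plane in $\Sigma\times I$, which embeds in $S^3$. Hence $\chi(G_i)\leq-1$.

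At least one $G_i$ meets $F$, so $\chi(P)<0$. Moreover, $w(G_i)\leq-a^c\chi(G_i)$ for every $i$, whether or not $G_i$ meets $F$. Therefore
\[\ell(\partial P\cap F)\leq w(P)=\sum_i w(G_i)\leq -a^c\sum_i\chi(G_i)=-a^c\chi(P).\qedhere\]
\end{proof}

\section{Embeddings with large representativity}\label{S:Large}

In this section, $(\Sigma,L)$ is acylindrical, $D$ has $c$ crossings, and $C=a^c$ is the constant from Proposition \ref{P:Length}.

\subsection{Taut surfaces}

For use in \textsection\ref{S:Infinite}, we allow slightly more general pieces than handlebodies. Let
\[M=W_-\cup X\cup W_+,\]
where $W_\pm$ is a compact, orientable, irreducible 3-manifold, one of whose boundary components is glued to $\Sigma_\pm$. Write $W=W_+\sqcup W_-$. Fix a number $r$ such that every essential circle on $F$ that bounds a disk in $W$ has length at least $r$.

\begin{definition}
A connected, two-sided, properly embedded surface $S\subset M$, transverse to $F$, is \textbf{taut} if:
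\begin{itemize}
\item every circle of $S\cap F$ is essential on $F$;
\item every component of $S\cap W$ is incompressible in $W$; and
\item every component of $S\cap X$ that meets $F$ is essential in $X$.
\end{itemize}
\end{definition}

\begin{prop}\label{P:Taut}
If $M$ is reducible, then it contains a taut essential sphere. If $M$ is irreducible, then every essential surface in $M$ is isotopic to a taut surface.
\end{prop}

\begin{proof}
Define the \emph{complexity} of a surface $S$ transverse to $F$ to be the pair
\[\Big(\sum_Q\max\{0,-\chi(Q)\},\ \text{number of circles of }S\cap F\Big),\]
ordered lexicographically, where $Q$ runs over the components of $S\cap X$. In the first case, choose an essential sphere $S$ of least complexity. In the second, choose $S$ of least complexity in the given isotopy class.

Suppose that $\Delta\subset M$ is a disk with $\Delta\cap S=\partial\Delta$, and that either
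\begin{enumerate}[label=(\roman*)]
\item $\Delta\subset F$, or
\item $\Delta\cap F=\varnothing$ and $\partial\Delta$ bounds no disk in $S\setminus F$.
\end{enumerate}
Since $S$ is essential, $\partial\Delta$ bounds a disk $\Delta'\subset S$. Let $S'=(S\setminus\Delta')\cup\Delta$, with $\Delta$ pushed off $F$ in case (i). If $M$ is irreducible, then $S'$ is isotopic to $S$. If $S$ is a sphere, then $S'$ is essential for at least one of the two choices of $\Delta'$, and we make that choice.

The surface $S'$ meets $F$ in fewer circles than $S$ does. Also, $S'\cap X$ is obtained from $S\cap X$ by possibly compressing a component or capping off one of its boundary circles, and then deleting components. None of these operations increases the first entry of the complexity. This contradicts the choice of $S$, so no such $\Delta$ exists.

It follows by innermost circle arguments that every circle of $S\cap F$ is essential on $F$, and that every component of $S\cap X$ and of $S\cap W$ is incompressible.

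Let $Q$ be a component of $S\cap X$ that meets $F$. It is not a disk, because $F$ is incompressible in $X$. It is not $\partial$-compressible along $\partial\nu L$, because it is not an annulus parallel into $\partial\nu L$. Suppose that it is $\partial$-compressible along $F$. An innermost circle and outermost arc argument then gives a $\partial$-compressing disk along $F$ for some component $Q'$ of $S\cap X$, with interior disjoint from $S$. Isotope $S$ across this disk. The effect on $S\cap X$ is to cut $Q'$ along an essential arc. If $\chi(Q')<0$, this produces no disk, so the first entry of the complexity drops by one. If $Q'$ is an annulus, the first entry is unchanged, and two circles of $S\cap F$ merge. Both outcomes contradict the choice of $S$. Hence $Q$ is $\partial$-incompressible. As it is not a disk, it is not $\partial$-parallel either, so it is essential.
\end{proof}

\begin{prop}\label{P:Count}
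Let $S\subset M$ be a taut surface that meets $F$, and let $k$ be the number of disks among the components of $S\cap W$. Then
\[\chi(S)<k\qquad\text{and}\qquad kr\leq \ell(S\cap F)\leq C\,(k-\chi(S)).\]
In particular, if $r>C$, then $\chi(S)<0$.
\end{prop}

\begin{proof}
Write $P=S\cap X$. Since $S$ is connected, every component of $P$ and of $S\cap W$ meets $F$. The components of $S\cap W$ other than disks have nonpositive Euler characteristic, so
\[-\chi(P)\leq k-\chi(S).\]
Applying Proposition \ref{P:Length} to each component of $P$ gives $-\chi(P)>0$ and $\ell(S\cap F)\leq -C\chi(P)$. Each of the $k$ disks has essential boundary on $F$, and so contributes at least $r$ to $\ell(S\cap F)$. This proves the displayed inequalities.

Now suppose $r>C$. If $k=0$, the first inequality gives $\chi(S)<0$. If $k>0$, the others give $C\chi(S)\leq k(C-r)<0$.
\end{proof}

\begin{cor}\label{C:Small}
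If $r>C$, then $M$ is irreducible, and every essential disk, annulus, or torus in $M$ can be isotoped off $F$.
\end{cor}

\begin{proof}
If $M$ were reducible, then by Propositions \ref{P:Taut} and \ref{P:Count} it would contain an essential sphere disjoint from $F$. This is impossible, since $X$ and $W_\pm$ are irreducible. The same two propositions now give the second claim.
\end{proof}

\subsection{Nontrivial, prime, and hyperbolic realizations}

\begin{theorem}\label{T:Large}
There is a universal constant $a$ with the following property. Let $(\Sigma,L)$ be acylindrical, let $D$ be a diagram of $L$ with $c$ crossings, and let $\varphi$ be an unknotted embedding with $r(\varphi,D)>a^c$. Then:
\begin{enumerate}[label=(\arabic*)]
\item $\varphi(L)$ is nonsplit and nontrivial;
\item if $(\Sigma,L)$ is locally prime, then $\varphi(L)$ is prime; and
\item if $(\Sigma,L)$ is hyperbolic, then $\varphi(L)$ is hyperbolic.
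\end{enumerate}
\end{theorem}

\begin{proof}
Take $a$ from Proposition \ref{P:Length}, and apply Corollary \ref{C:Small} with $W_\pm=H_\pm$, so that $M=E$. Then $E$ is irreducible. An essential disk in $E$ could be isotoped into $X$, where there is none. This proves (1).

For (2), suppose that a sphere meets $\varphi(L)$ transversally in two points, and that neither ball it bounds intersects $\varphi(L)$ in an unknotted arc. The sphere meets $E$ in an essential annulus, which can be isotoped into $X$. Thus we may take the sphere to lie in $\Sigma\times I$. Since $\Sigma\times I$ is irreducible, one of the two balls lies in $\Sigma\times I$. Hence $(\Sigma,L)$ is not locally prime.

For (3), an essential annulus in $E$ could be isotoped into $X$ and would be essential there, so there is none. An essential torus in $E$ could be isotoped off $F$. It would then lie in $X$, because a handlebody contains no incompressible torus. So it would be parallel to a component of $\partial X$. But a torus parallel to $\partial\nu L$ is $\partial$-parallel in $E$, and one parallel to $\Sigma_\pm$ is compressible in $E$. Thus $E$ contains no essential sphere, disk, annulus, or torus, and $\varphi(L)$ is hyperbolic \cite{thu}.
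\end{proof}

\subsection{Seifert genus}

To move surfaces with negative Euler characteristic out of the handlebodies, we use distance as well as length. The next fact is well known; see \cite{har} and \cite[\textsection2]{sch}.

\begin{fact}\label{F:Dist}
Let $Q$ be a connected, two-sided, incompressible surface with nonempty boundary in a handlebody $H$. If $Q$ is not $\partial$-parallel, then each circle of $\partial Q$ is within distance $1-\chi(Q)$ of the boundary of an essential disk in $H$.
\end{fact}

Indeed, this is clear if $Q$ is a disk. Otherwise, $Q$ can be $\partial$-compressed. The result is incompressible and has a component $Q'$ that is not $\partial$-parallel, or else $Q$ would be compressible or $\partial$-parallel. Since $\chi(Q')>\chi(Q)$ and $\partial Q'$ can be isotoped off $\partial Q$, the fact follows by induction.

\begin{prop}\label{P:Inside}
Let $(\Sigma,L)$ be acylindrical, and let $h\geq0$. There is an unknotted embedding $\varphi$ such that every essential surface $S\subset E$ with $\chi(S)\geq-h$ can be isotoped into $X$.
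\end{prop}

\begin{proof}
Choose $\varphi$ by Proposition \ref{P:Far}, with $N=C(h+1)$ and $d=h+1$. Then $r=r(\varphi,D)>C(h+1)$, so $E$ is irreducible by Corollary \ref{C:Small}. By Proposition \ref{P:Taut}, we may take $S$ to be taut. If $S$ misses $F$, then it lies in $X$, since handlebodies contain no closed essential surfaces. So assume that $S$ meets $F$.

Proposition \ref{P:Count} gives $k(r-C)\leq Ch$. Since $r-C>Ch$, we have $k=0$. Hence $\ell(S\cap F)\leq Ch\leq N$. Moreover, $F$ cuts $S$ into pieces with nonpositive Euler characteristic, so each piece $Q$ has $1-\chi(Q)\leq h+1$. By Fact \ref{F:Dist} and the choice of $\varphi$, every component of $S\cap H_\pm$ is $\partial$-parallel in $H_\pm$. Push these components into $X$, starting with one whose region of parallelism is innermost.
\end{proof}

\begin{theorem}\label{T:Genus}
Let $(\Sigma,L)$ be the minimal representative of a virtual knot $K$. If $L$ is nullhomologous, then the largest Seifert genus of a minimal realization of $K$ equals the least genus of a Seifert surface for $L$ in $\Sigma\times I$. Otherwise, $K$ has minimal realizations of arbitrarily large Seifert genus.
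\end{theorem}

\begin{proof}
This is clear if $\Sigma=S^2$. Otherwise, $(\Sigma,L)$ is acylindrical by Proposition \ref{P:Dichotomy}. Let $s$ be the least genus of a Seifert surface for $L$ in $\Sigma\times I$, with $s=\infty$ if $L$ is not nullhomologous. Every realization has Seifert genus at most $s$.

Given an integer $m$ with $0\leq m\leq s$, choose $\varphi$ by Proposition \ref{P:Inside} with $h=2m$. A minimal genus Seifert surface for $\varphi(L)$ is essential in $E$. If its genus were less than $m$, then it could be isotoped into $X$, giving $s<m$. Hence $\varphi(L)$ has Seifert genus at least $m$.
\end{proof}

When $L$ is nullhomologous, $K$ is called \emph{almost classical}. Boden--Gaudreau--Harper--Nicas--White show that $s$ is then the least genus of a Seifert surface in any representative of $K$, minimal or not \cite[\textsection6]{bghnw}.

\section{Realizations of virtual links}\label{S:Virtual}

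\subsection{Infinite families}\label{S:Infinite}

We treat the two cases of Proposition \ref{P:Dichotomy} separately. In both, we distinguish realizations by the pieces of the JSJ decompositions of their exteriors.

\begin{prop}\label{P:InfAcyl}
If $(\Sigma,L)$ is acylindrical, then it has infinitely many realizations.
\end{prop}

\begin{proof}
By Proposition \ref{P:Far}, choose $\varphi$ with $r(\varphi,D)>a^c$. Since $\varphi(\Sigma)$ is standard, there are circles $m_\pm\subset\Sigma$ that meet transversally in one point and bound disks in $H_\pm$. Push $m_+$ into the interior of $H_-$, and call the resulting circle $z$. Then $z$ is unknotted in $S^3$, and it is a core of a handle of $H_-$. Thus $W_-=H_-\setminus\operatorname{int}(\nu z)$ is a compression body, consisting of a collar of the torus $T=\partial\nu z$ with $g(\Sigma)-1$ one-handles attached.

Set $W_+=H_+$ and $M=W_-\cup X\cup W_+$. Surgery on $z$ with slope $1/n$ gives $S^3$, and it turns $H_-$ into another handlebody. It therefore gives an unknotted embedding $\varphi_n$ such that the exterior of $\varphi_n(L)$ is the Dehn filling $M(1/n)$.

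An essential circle on $F$ that bounds a disk in $W$ is a meridian of $\varphi$, so Corollary \ref{C:Small} applies to $M$. Thus $M$ is irreducible. Its boundary consists of at least two tori, so it is incompressible. No essential annulus in $M$ meets $T$. Indeed, such an annulus could be isotoped off $F$ and so into $W_-$, with both boundary circles on $T$. It could then be isotoped off the one-handles into the collar of $T$, where it would be $\partial$-parallel.

Let $Y$ be the JSJ piece of $M$ that contains $T$. If $Y$ were Seifert fibered, it would contain a vertical annulus that meets $T$ and is essential in $M$. Hence $Y$ is hyperbolic. By Thurston's Dehn filling theorem \cite{thuN}, $Y(1/n)$ is hyperbolic for all large $n$, with volume strictly less than that of $Y$ and converging to it. So infinitely many of the $Y(1/n)$ are distinct. For large $n$, $Y(1/n)$ is a JSJ piece of the exterior of $\varphi_n(L)$. Each link exterior has finitely many pieces, so infinitely many of the $\varphi_n(L)$ are distinct.
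\end{proof}

\begin{prop}\label{P:InfComp}
If $(\Sigma,L)$ has a companion, then it has infinitely many realizations.
\end{prop}

\begin{proof}
Let $V$ be a companion, with core isotopic to the essential circle $x\subset\Sigma$, and write $L_0=L\cap V$. We first construct unknotted embeddings $\varphi_n$ that take $x$ to distinct knots $J_n$.

If $x$ is nonseparating, let $J_n$ be the $(2,2n+1)$ torus knot, $n\geq1$. Place it on a Heegaard torus, and add trivial handles away from it until the genus is $g(\Sigma)$.

If $x$ is separating, let $J_1,J_2,\dots$ be distinct hyperbolic twist knots. Each $J_n$ bounds a plumbing of two unknotted twisted annuli. A regular neighborhood of this Seifert surface is a genus two handlebody whose complement is also a handlebody. So $J_n$ lies on a genus two Heegaard surface and cuts it into two once-punctured tori. Add trivial handles on the two sides of $J_n$ until their genera match those of the two sides of $x$.

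In either case, some homeomorphism from $\Sigma$ to the Heegaard surface takes $x$ to $J_n$. It extends to an unknotted embedding $\varphi_n$.

The manifold $V\setminus\operatorname{int}(\nu L_0)$ is irreducible, because $X$ is. The torus $\partial V$ is incompressible in it, because $L_0$ lies in no ball in $V$. Hence the exterior of $\varphi_n(L_0)$ is irreducible and contains the exterior of $J_n$, bounded by an incompressible torus. In the twist knot case, the exterior of $J_n$ is therefore a JSJ piece of the exterior of $\varphi_n(L_0)$. In the torus knot case, it lies in a Seifert fibered piece with an exceptional fiber of order $2n+1$. A given link exterior can satisfy these conditions for only finitely many $n$. So infinitely many of the sublinks $\varphi_n(L_0)$ are distinct, and the same follows for the links $\varphi_n(L)$.
\end{proof}

\subsection{Dye's conjecture}

We now drop Convention \ref{Conv}.

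\begin{theorem}\label{T:Main}
A classical link has exactly one minimal realization, and a non-classical virtual link has infinitely many. In particular, every nontrivial virtual link has a nontrivial minimal realization.
\end{theorem}

\begin{proof}
Let $(\Sigma_1,L_1),\dots,(\Sigma_m,L_m)$ be the components of the nonstabilized representative of a virtual link $K$.

Suppose that $K$ is classical. Then every minimal representative has the form $(S^2,L)$, and its only realization is the link obtained by capping off $S^2\times I$ with two balls. By Theorem \ref{T:Kup}, this link is the split union of the $L_i$, which is $K$ itself.

Otherwise, we may assume that $\Sigma_1$ has positive genus. By Propositions \ref{P:Dichotomy}, \ref{P:InfAcyl}, and \ref{P:InfComp}, $(\Sigma_1,L_1)$ has infinitely many realizations. Form a minimal representative $(\Sigma,L)$ of $K$ by summing the $\Sigma_i$ along disks that miss diagrams of the $L_i$. Given unknotted embeddings $\varphi_i$ of the $\Sigma_i\times I$, the connect sum of the corresponding Heegaard splittings gives an unknotted embedding of $\Sigma\times I$. It takes $L$ to the split union of the $\varphi_i(L_i)$. Fix $\varphi_2,\dots,\varphi_m$ and vary $\varphi_1$. Since classical links decompose uniquely into nonsplit pieces, this gives infinitely many minimal realizations of $K$. At most one of them is trivial.
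\end{proof}

\subsection{Virtual link diagrams}

Dye also describes realizations diagrammatically, as the result of assigning over-under information to the virtual crossings of a virtual link diagram. To state Theorem \ref{T:Main} in these terms, we use Kindred's correspondence between cellular diagrams on surfaces and virtual link diagrams up to non-classical Reidemeister moves \cite[\textsection4.1]{kin}. A virtual diagram of a nonsplit virtual link has \emph{minimal genus} if the corresponding cellular diagram lies on a surface of minimal genus.

\begin{cor}
Every minimal genus diagram of a nonsplit, nontrivial virtual link can be changed, by non-classical Reidemeister moves alone, to a diagram whose virtual crossings can be given over-under information so as to produce a nontrivial classical link.
\end{cor}

\begin{proof}
Let $(\Sigma,D)$ be the corresponding cellular diagram, representing $L$. By Theorem \ref{T:Main}, choose an unknotted embedding $\varphi$ such that $\varphi(L)$ is nontrivial. Take an acceptable lasso for $D$ in the sense of \cite[\textsection3.1]{kin}; in particular, this is a disk in $\Sigma$ that contains every crossing. Isotope $\varphi$, shrinking this disk, until the disk projects to $S^2$ by an orientation-preserving embedding whose interior misses the projection of the rest of $D$. Make the remaining double points transverse and mark them as virtual. By \cite[\textsection4.1]{kin}, the result is related to the given diagram by non-classical moves. Resolving each virtual crossing according to the heights of its strands gives a diagram of $\varphi(L)$.
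\end{proof}

\section{Conclusion}\label{S:Conclude}

For a non-classical virtual knot, Theorem \ref{T:Large} singles out finitely many circles on $\Sigma$, one of which must be a meridian in any embedding that produces the unknot. Our bound on their lengths is exponential in the number of crossings, and we do not know whether it needs to be. The only source of this growth is Fact \ref{F:HLP}. For alternating diagrams, the results of \cite{hay,oz,hp} use conditions that do not depend on the number of crossings.

\begin{question}
Can the bound $a^c$ in Theorem \ref{T:Large} be replaced by a polynomial in $c$?
\end{question}

By Theorems \ref{T:Main} and \ref{T:Genus}, the set of minimal realizations of a virtual knot determines whether it is trivial, classical, or almost classical, and in the last case determines its Seifert genus. The set is unchanged if one turns $\Sigma\times I$ over by an orientation-preserving homeomorphism that exchanges $\Sigma_+$ and $\Sigma_-$.

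\begin{question}
Do the minimal realizations of a virtual knot determine it up to this symmetry?
\end{question}

\end{document}
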